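\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\let\eps\varepsilon
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}

\title{\bf On-line secret sharing on graphs needs almost linear shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In on-line secret sharing the participants come in an unknown order, and each
of them receives his final share on arrival. The performance ratio of an
access structure is its on-line complexity divided by its off-line complexity.
Csirmaz and Tardos proved that the largest performance ratio of a graph on $n$
vertices is between $\sqrt n/3$ and $n$.

We determine the exponent: the largest performance ratio is $n^{1-o(1)}$, and
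so is the largest on-line complexity of a tree. The lower bound holds for all
perfect schemes. In the other direction, we give a linear on-line scheme of
complexity $(1+o(1))\,n/(e\ln n)$ for every graph.

Among linear schemes this is optimal, including the constant $1/e$. For
arbitrary schemes sharing one bit we prove that some share must have
$\Omega(n/\log^3n)$ bits. Whether $n/\log n$ is the exact order for
unrestricted schemes remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A perfect secret sharing scheme consists of a random secret and a random share
for each participant. The shares of a {\em qualified} set determine the
secret, and the shares of any other set are independent of it. The
{\em complexity} of the scheme is the largest entropy of a share divided by
the entropy of the secret. We deal with access structures given by a graph
$G$: the participants are the vertices, and a set is qualified if it spans an
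edge. The infimum of the complexities of the schemes for $G$ is denoted by
$\sigma(G)$.

For graphs on $n$ vertices the theorem of Erd\H os and Pyber \cite{EP} gives
$\sigma(G)=O(n/\log n)$. Csirmaz, Ligeti and Tardos \cite{CLT} sharpened this
to $(1/2+o(1))\,n/\log_2n$. The best lower bound we know of is only
logarithmic in $n$, see \cite{cube}. The recent linear lower bound of
Williamson \cite{W} concerns access structures that are not graphs.

\subsection{On-line secret sharing}

Csirmaz and Tardos \cite{CT} introduced the model in which the participants
arrive one at a time. The dealer knows $G$, but she does not know which vertex
the newcomer is. She sees only the edges joining him to earlier participants,
and she has to fix his share at once. The infimum of the complexities of such
schemes is the {\em on-line complexity} $o(G)$, and $o(G)/\sigma(G)$ is the
{\em performance ratio}. (The symbol $o(1)$ keeps its usual meaning.)

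It is proved in \cite[Theorems 1.3 and 1.4]{CT} that $o(G)$ is smaller than
the maximal degree of $G$ if that degree is at least $2$, that some tree on
$n$ vertices has on-line complexity at least $\lfloor\sqrt n\rfloor/2$, and
that some graphs have performance ratio at least $\sqrt n/3$. We know of no
later improvement of these bounds. In the related model of {\em evolving}
secret sharing \cite{KNY} the number of participants is unbounded. There Mazor
\cite{Mazor} proved an exponential lower bound, but it relies on large minimal
qualified sets and on exponentially many later participants.

The lower bounds of \cite{CT} come from a star together with isolated
vertices. When the center arrives last, the dealer faces the problem of
unconditionally secure one-time {\em broadcast encryption} \cite{FN,BC}: the
earlier shares are the keys and the last share is the broadcast message.
Trade-offs between the two sizes are known for schemes of a combinatorial form
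\cite{LS,AK}. For linear conditional disclosure of secrets, where no
coalitions are considered, the corresponding bound is of order $\sqrt n$
\cite{GKW}. All our lower bounds are proved for the broadcast problem, so they
apply to it as well.

\subsection{Our contribution}

A scheme is {\em linear} if the secret and all shares are vectors over a
finite field that depend linearly on a uniform random vector. The secret may
have any length. All schemes constructed in \cite{CT} are linear. Our first
result is a construction.

\begin{theorem}\label{thm:upper}
Every graph on $n$ vertices is realized by a linear on-line scheme of
complexity at most $(1+o(1))\,n/(e\ln n)$. The dealer needs to know only $n$.
\end{theorem}

Let $G_n$ be the graph on $n$ vertices that consists of a star with
$\lfloor n/e\rfloor$ edges and isolated vertices. Our main result is that no
scheme does much better on $G_n$.

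\begin{theorem}\label{thm:main}
If $L\ge4$ is an integer and $\log_2n\ge(L+3)^{L+2}$, then
$o(G_n)\ge n^{1-3/L}-1$. Consequently
$$
   o(G_n)\ge n^{\,1-(3+o(1))\ln\ln\ln n/\ln\ln n}.
$$
\end{theorem}

\begin{corollary}\label{cor:exponent}
The largest on-line complexity of a graph on $n$ vertices, the largest on-line
complexity of a tree on $n$ vertices, and the largest performance ratio of a
graph on $n$ vertices are all $n^{1-o(1)}$.
\end{corollary}

One would like to know that these quantities are of order $n/\log n$. We
cannot prove this for unrestricted schemes. For linear schemes we prove it,
and we also find the constant.

\begin{theorem}\label{thm:linear}
Every linear on-line scheme for $G_n$ has complexity at least
$(1-o(1))\,n/(e\ln n)$, where the error term depends on $n$ only. Thus, if
only linear schemes are allowed, the three quantities in Corollary
\ref{cor:exponent} are $(1+o(1))\,n/(e\ln n)$.
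\end{theorem}

For short secrets we come within a polylogarithmic factor of the upper bound
without assuming linearity.

\begin{theorem}\label{thm:bit}
Let the secret be a uniform random bit.

\noindent{\rm(i)} Every graph on $n$ vertices has an on-line scheme with
shares of at most $(1+o(1))\,n/\log_2n$ bits.

\noindent{\rm(ii)} If $G_n$ has an on-line scheme in which every share takes
at most $2^\beta$ values, then $\beta=\Omega(n/\log^3n)$.
\end{theorem}

\subsection{Organization}

Section \ref{sec:prelim} recalls the model and lists the properties of a
scheme for $G_n$ that we use. Section \ref{sec:scheme} contains the
constructions. Theorem \ref{thm:main} and its corollary are proved in Section
\ref{sec:entropy}, Theorem \ref{thm:linear} in Section \ref{sec:linear}, and
Theorem \ref{thm:bit}(ii) in Section \ref{sec:bit}. These three sections can
be read independently.

\section{On-line schemes for a star}\label{sec:prelim}

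We use the definition of \cite{CT}. The secret $s$ and a finite stock of
possible shares are jointly distributed random variables with finite ranges,
and $H(s)>0$. Each newcomer gets a variable from the stock, chosen as a
function of the ordered graph seen so far. For every order of arrival the
resulting assignment must be a perfect scheme for $G$. The complexity is the
largest entropy in the stock divided by $H(s)$. The {\em backward neighbors}
of a participant are his neighbors who arrived before him.

Write $[m]=\{1,\dots,m\}$. For a set $T$ of indices, $X_T$ stands for
$(X_i)_{i\in T}$, and similarly for other letters. In Sections
\ref{sec:entropy}--\ref{sec:bit} we put
$$
    m=n-1,\qquad d=\lfloor n/e\rfloor,
$$
and assume that $n$ is large. Note that $m\ge2d$.

Fix an on-line scheme for $G_n$, and let the center of the star come last. The
first $m$ participants span no edge, so they always receive the same variables
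$X_1,\dots,X_m$. We call these the {\em keys}. The backward neighbors of the
center can occupy any $d$-element set $S\subseteq[m]$ of positions. Let $Z_S$
be his share in that case, and let $\bar S=[m]\setminus S$. We need only the
following facts.
\begin{enumerate}
\item[a)] For $i\in S$ the pair $(Z_S,X_i)$ determines $s$.
\item[b)] The secret is independent of $(Z_S,X_{\bar S})$.
\item[c)] The secret is independent of $X_{[m]}$.
\end{enumerate}

\section{A general on-line scheme for graphs}\label{sec:scheme}

The scheme below attaches a random mask to each of certain small sets of
positions. Keys of this kind are familiar from broadcast encryption
\cite{BFS}, and we combine them by Stinson's decomposition method
\cite{Stinson}. The size of the small sets is adjusted to the backward degree.

Let $n$ be large and $b=\lceil n/\ln^2n\rceil$. A {\em level} is either $1$ or
a multiple of $b$ in $[n]$. Put $t_1=1$. For any other level $c$ let $t_c$ be
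the largest integer $t\le\ln^2n$ with $(n/c)^t\le n/\ln^4n$. Let
$k_c=\binom{c-1}{t_c-1}$, let $\ell$ be the product of the numbers $k_c$, and
let $\mathbb F$ be a finite field with at least $2^n$ elements.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\slshape
The secret $s$ is uniform in $\mathbb F^\ell$. For each level $c$ the dealer
views $s$ as a polynomial of degree less than $k_c$ with coefficients in
$\mathbb F^{\ell/k_c}$. She evaluates it at distinct points, one for each
$t_c$-element set $R\subseteq[n]$, and gets the values $s_{c,R}$. She also
draws independent uniform masks $r_{c,R}\in\mathbb F^{\ell/k_c}$.

\smallskip
The $j$-th participant receives all masks $r_{c,R}$ with $j\in R$.

\smallskip
The positions of his backward neighbors are split into fewer than $b$
singletons and at most one further part, whose size is a multiple of $b$. For
each part $A$, with $c=|A|$, he also receives $r_{c,R}+s_{c,R}$ for all
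$t_c$-element sets $R\subseteq A$.}}

\smallskip
Scheme 1: Subset masks
\end{center}

\begin{proof}[Proof (Theorem \ref{thm:upper})]
A backward neighbor in a part of size $c$ lies in $k_c$ of its $t_c$-element
subsets. Together with the newcomer he learns $k_c$ values of the polynomial,
hence the secret. A holder of $r_{c,R}$ belongs to $R$, while a holder of
$r_{c,R}+s_{c,R}$ is adjacent to every member of $R$. So an unqualified set
sees each mask in at most one of the two forms, and its shares are independent
of $s$.

We measure sizes relative to the secret. Let $c=pn$ be a level other than $1$,
and write $t=t_c$. The masks of this level held by one participant have size
$$
  \binom{n-1}{t-1}\Big/\binom{c-1}{t-1}\le\Big(\frac n{c-t}\Big)^t
  \le2p^{-t}\le\frac{2n}{\ln^4n},
$$
because $t^2/c\to0$. There are at most $\ln^2n$ such levels, and level $1$
contributes $1$. Thus all masks of a participant have size $O(n/\ln^2n)$.

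The singleton parts cost less than $b$, and a part of size $c$ costs
$\binom ct/k_c=c/t$. Since $\ln(1/p)\le2\ln\ln n$, we have
$t\ge(1-o(1))\min\{\ln^2n,\ \ln n/\ln(1/p)\}$ uniformly in $c$. Using
$p\ln(1/p)\le1/e$ we get $c/t\le(1+o(1))\,n/(e\ln n)$.
\end{proof}

For one-bit secrets it is enough to observe that the edge partition of
\cite{CLT} can be produced on-line.

\begin{proof}[Proof (Theorem \ref{thm:bit}(i))]
Cut $[n]$ into blocks of size at most $k=\lceil\log_2n-2\log_2\log_2n\rceil$,
using $\lceil n/k\rceil$ blocks. Draw a random bit $r_R$ for each nonempty
subset $R$ of a block. The $j$-th participant gets the bits $r_R$ with
$j\in R$. He also gets $r_R\oplus s$ whenever $R$ is the nonempty intersection
of his backward neighborhood with a block. This is at most
$2^{k-1}+\lceil n/k\rceil$ bits, and correctness follows as above.
\end{proof}

\section{The entropy method with copies}\label{sec:entropy}

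The entropy method of \cite{CT} applies Shannon inequalities to shares that
are handed out together. We apply them to many possible shares of the center,
which never occur together. If the complexity is small, these can be coupled
so that they are nearly independent, while each of them carries information
about the same few keys. Then the keys must be large.

The couplings are instances of the copy construction of Zhang and Yeung
\cite{ZY}; see \cite{GR} for its use on small access structures. We also
condition on a random number of keys. This device is known from correlation
rounding \cite{RT}, and it plays the role of the telescoping sum in the star
bound of \cite{CT}.

Fix a scheme of complexity $\alpha$ for $G_n$, and put $a=\alpha+1$. Running
independent instances in parallel does not change $\alpha$, so we may assume
that $H(s)$ is at least $m$ bits. {\em In this section every entropy and
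mutual information is divided by $H(s)$.}

\subsection{Symmetrization}

Let $\pi$ be a uniform random permutation of $[m]$, independent of the scheme.
For $i\in[m]$ and a $d$-element set $A\subseteq[m]$ put
$$
   K_i=\big(\pi(i),X_{\pi(i)}\big),\qquad z_A=\big(\pi(A),Z_{\pi(A)},s\big).
$$
The joint distribution of $z_A,K_1,\dots,K_m$ is unchanged if the same
permutation is applied to $A$ and to the indices of the $K_i$. Both $\pi(i)$
and $\pi(A)$ have entropy at most $1$ in our units. By c) the secret is
independent of $(\pi,X_{[m]})$. Hence
\begin{equation}\label{eq:sizes}
   H(K_i)\le a,\qquad
   I(z_A;K_{[m]})\le H(\pi(A))+H\big(Z_{\pi(A)}\mid\pi(A)\big)\le a .
\end{equation}

Let $q=\lfloor d/2\rfloor$, so that $q\ge n/6$. Let $r$ be uniform in
$\{0,\dots,q-1\}$ and independent of everything else, and put
$$
    C=(r,K_{m-r+1},\dots,K_m).
$$
From now on $P$ and $W$ denote disjoint subsets of $[m-q]$ with $|P|\le d$ and
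$|W|\le q$. As $m\ge d+2q$, there is a $d$-element set
$A\subseteq[m-q]\setminus W$ containing $P$. By symmetry, the distribution of
$(z_A,C,K_P,K_W)$ does not depend on the choice of $A$.

\begin{definition}
A {\em $(P,W)$-message} is a random variable $z$, jointly distributed with
$(C,K_P,K_W)$, such that $(z,C,K_P,K_W)$ has the distribution just described.
\end{definition}

A $(P,W)$-message is also a $(P',W')$-message if $P'\subseteq P$ and
$W'\subseteq W$. For a $(P,W)$-message $z$ with $|P|=u$ the quantities
$$
   h(u)=H(z\mid C,K_P),\qquad \kappa(u)=h(0)-h(u)=I(z;K_P\mid C)
$$
depend on $u$ only. They are defined for $0\le u\le d$.

\begin{lemma}\label{lem:profile}
The function $\kappa$ is nondecreasing, $\kappa(1)\ge1$ and $\kappa(d)\le a$.
Every $(P,W)$-message $z$ satisfies $I(z;K_W\mid C,K_P)\le a|W|/q$.
\end{lemma}

\begin{proof}
Monotonicity is clear, and $\kappa(d)\le a$ follows from (\ref{eq:sizes}). Let
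$i\in A\subseteq[m-q]$. By b) the secret is independent of
$(\pi(A),Z_{\pi(A)},C)$, and by a) it is determined once $K_i$ is added.
Therefore $\kappa(1)\ge I(s;K_i\mid\pi(A),Z_{\pi(A)},C)=1$.

For the last claim take $z=z_A$ and $w=|W|$. For $0\le j\le2q$ let
$F(j)=I(z_A;K_P,K_R)$, where $R$ is any $j$-element set disjoint from $A$.
Then $0\le F(j)\le a$, and
$$
  I(z;K_W\mid C,K_P)=\frac1q\sum_{j=0}^{q-1}\big(F(j+w)-F(j)\big)
  =\frac1q\sum_{j=0}^{w-1}\big(F(q+j)-F(j)\big)\le\frac{aw}q. \qedhere
$$
\end{proof}

\subsection{Nearly independent families}

\begin{definition}
An {\em $(N,\eps)$-family on $(P,W)$} is an $N$-tuple $B$ of $(P,W)$-messages,
jointly distributed with $(C,K_P,K_W)$, such that
\begin{equation}\label{eq:family}
   H(B\mid C,K_T,K_W)\ge N\big(h(|T|)-\eps\big)
   \quad\mbox{for every }T\subseteq P.
\end{equation}
Its {\em type} is $(|P|,|W|)$.
\end{definition}

By symmetry, if such a family exists on one pair of sets, then it exists on
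every pair of the same sizes. By Lemma \ref{lem:profile} a single message is a
$(1,aw/q)$-family of type $(p,w)$ for all $p\le d$ and $w\le q$. Large
families with small $\eps$ force large keys.

\begin{lemma}\label{lem:end}
If there is an $(N,\eps)$-family of type $(u,0)$, then
$N(\kappa(u)-\eps)\le au$.
\end{lemma}

\begin{proof}
We have $H(B\mid C)\ge N(h(0)-\eps)$ by (\ref{eq:family}), and
$H(B\mid C,K_P)\le Nh(u)$ by subadditivity. The difference is
$I(B;K_P\mid C)\le H(K_P)\le au$.
\end{proof}

The next lemma is the heart of the proof. It multiplies the size of a family
by $D$, and the new error does not depend on $D$.

\begin{lemma}\label{lem:step}
If there is an $(N,\eps)$-family of type $(p+k,\,w+(D-1)k)$, then there is a
$(DN,\eps')$-family of type $(p,w)$, where
$$
    \eps'=2\eps+\kappa(p+k)-\kappa(k).
$$
\end{lemma}

\begin{proof}
Take disjoint sets $P,W,Y_1,\dots,Y_D\subseteq[m-q]$ with $|P|=p$, $|W|=w$ and
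$|Y_i|=k$. Put $W_i=W\cup\bigcup_{j\ne i}Y_j$, and let $B_i$ be an
$(N,\eps)$-family on $(P\cup Y_i,W_i)$. Each $B_i$ has a joint distribution
with the same variable
$$
    V=(C,K_P,K_W,K_{Y_1},\dots,K_{Y_D}).
$$
Couple $B_1,\dots,B_D$ so that they are conditionally independent given $V$,
and let $B$ be their concatenation. All $DN$ entries of $B$ are
$(P,W)$-messages.

Fix $T\subseteq P$ and write $V_i=(C,K_T,K_W,K_{Y_1},\dots,K_{Y_i})$ for
$0\le i\le D$. By the chain rule and conditional independence,
\begin{align*}
  H(B\mid V_0)&=\sum_{i=1}^DI(B;K_{Y_i}\mid V_{i-1})+H(B\mid V_D)\\
   &\ge\sum_{i=1}^DI(B_i;K_{Y_i}\mid V_{i-1})+H(B\mid V)\\
   &=\sum_{i=1}^D\big(H(B_i\mid V_{i-1})-H(B_i\mid V_i)+H(B_i\mid V)\big).
\end{align*}
We estimate the three terms. The first and the third bound below use
(\ref{eq:family}) for $B_i$, and the second uses subadditivity:
\begin{align*}
  H(B_i\mid V_{i-1})&\ge H(B_i\mid C,K_T,K_{W_i})\ge N\big(h(|T|)-\eps\big),\\
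  H(B_i\mid V_i)&\le H(B_i\mid C,K_{Y_i})\le Nh(k),\\
  H(B_i\mid V)&=H(B_i\mid C,K_{P\cup Y_i},K_{W_i})\ge N\big(h(p+k)-\eps\big).
\end{align*}
As $h(k)-h(p+k)=\kappa(p+k)-\kappa(k)$, we obtain
$H(B\mid V_0)\ge DN(h(|T|)-\eps')$.
\end{proof}

\subsection{Choosing the block sizes}

If $a$ is much smaller than $n$, then $\kappa$ must grow sublinearly from some
point on. This lets us apply Lemma \ref{lem:step} many times with a small
total error.

\begin{proof}[Proof (Theorem \ref{thm:main})]
Put $\theta=1/L$, and suppose for a contradiction that $a\le n^{1-3\theta}$.
Choose $u\in[d]$ maximizing $\kappa(u)/u^{1-\theta}$. Then
\begin{equation}\label{eq:envelope}
   \kappa(v)\le\kappa(u)\,(v/u)^{1-\theta}\quad\mbox{for }0\le v\le d.
\end{equation}
Since $\kappa(1)\ge1$ and $\kappa(u)\le a$, we also have
\begin{equation}\label{eq:u}
   \kappa(u)\ge u^{1-\theta}\ge un^{-\theta},\qquad
   u\le an^\theta\le n^{1-2\theta}.
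\end{equation}

Let $\Lambda=2^{L+3}$. The assumption on $n$ gives
$\Lambda^{(L+2)^L}\le n^\theta$. We choose integers
$u=p_0\le p_1\le\dots\le p_L$ such that, with $k_j=p_j-p_{j-1}$ and
$x_j=\Lambda p_j/u$,
\begin{equation}\label{eq:blocks}
   x_j\le\Lambda^{(L+2)^j},\qquad
   \kappa(p_j)-\kappa(k_j)\le\kappa(u)/\Lambda\qquad(1\le j\le L).
\end{equation}
We start from $x_0=\Lambda$. Suppose $p=p_{j-1}$ has been chosen, and let
$t=\lceil x_{j-1}^L\rceil$. Then
$$
  \Lambda tp/u=tx_{j-1}\le x_{j-1}^{L+2}\le\Lambda^{(L+2)^j}\le n^\theta,
$$
so $tp\le n^{1-\theta}/\Lambda\le d$ by (\ref{eq:u}). The $t$ increments
$\kappa(k+p)-\kappa(k)$ for $k=0,p,\dots,(t-1)p$ add up to $\kappa(tp)$. By
(\ref{eq:envelope}) one of them is at most
$$
   \frac{\kappa(tp)}t\le\kappa(u)\,\frac pu\,t^{-\theta}
   \le\kappa(u)\,\frac p{u\,x_{j-1}}=\frac{\kappa(u)}\Lambda.
$$
Take this $k$ as $k_j$. As $p_j\le tp$, both parts of (\ref{eq:blocks}) hold.

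Now let $D=\lceil n^\theta\rceil$ and $w_j=(D-1)(k_1+\dots+k_j)$, with
$w_0=0$. We have $p_L\le un^\theta/\Lambda\le d$ and
$$
   w_L\le n^\theta p_L\le un^{2\theta}/\Lambda\le n/\Lambda\le q .
$$
So a single message is a $(1,\eps_L)$-family of type $(p_L,w_L)$, where
$$
   \eps_L=\frac{aw_L}q\le\frac{6un^{-\theta}}\Lambda\le\frac{6\kappa(u)}\Lambda.
$$
Apply Lemma \ref{lem:step} with $(p,k,w)=(p_{j-1},k_j,w_{j-1})$ for
$j=L,L-1,\dots,1$. Each step doubles the error and adds at most
$\kappa(u)/\Lambda$ to it. We end with a $(D^L,\eps_0)$-family of type $(u,0)$
with
$$
   \eps_0\le2^L\big(\eps_L+\kappa(u)/\Lambda\big)\le\tfrac78\,\kappa(u).
$$
Lemma \ref{lem:end} and (\ref{eq:u}) give
$n\le D^L\le8au/\kappa(u)\le8n^{1-2\theta}$. This is false, because
$n^\theta\ge\Lambda>8$. Hence $\alpha>n^{1-3/L}-1$ for every scheme.

The largest $L$ allowed for a given $n$ is $(1+o(1))\ln\ln n/\ln\ln\ln n$,
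which gives the second statement.
\end{proof}

\begin{proof}[Proof (Corollary \ref{cor:exponent})]
The upper bounds follow from Theorem \ref{thm:upper} and the fact that
$\sigma(G)\ge1$ for graphs with an edge. Off-line, the dealer can give a random
bit to the leaves of $G_n$ and its sum with a secret bit to the center. So
$\sigma(G_n)=1$, and the performance ratio of $G_n$ equals $o(G_n)$.

To get a tree on $n$ vertices we follow \cite{CT}: join a new vertex to the
center and to the isolated vertices of $G_{n-1}$. The new vertex may arrive
last, so every on-line scheme for this tree yields one for $G_{n-1}$.
\end{proof}

\section{Tight bound for linear schemes}\label{sec:linear}

In a linear scheme we identify each variable with the space of the linear
forms it reveals. Entropy is then proportional to dimension, and $X_T$ is the
sum of the spaces $X_i$, $i\in T$. We write
$\dim(U\mid U')=\dim(U+U')-\dim U'$. Let $\alpha$ be the complexity,
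$a=\alpha+1$, $\ell=\dim s$ and $p=d/m$. Fix $0<\eps<1$, and put
$t=(1-\eps)d/a$.

The following lemma finds, inside the keys of the leaves, subspaces that are
hidden from $X_{\bar S}$ but are almost contained in $X_{\bar S'}$ for a
random $S'$. Its proof passes to a densest subspace, as in the
Harder--Narasimhan filtration, and then uses an argument of the kind that
Karger \cite{Karger} gave for random samples of a matroid.

\begin{lemma}\label{lem:subspaces}
For every $d$-element set $S$ there are subspaces $y_i^S\subseteq X_i$,
$i\in S$, such that $y_i^S\cap X_{\bar S}=0$, the sum
$g_S=\sum_{i\in S}\dim y_i^S$ is at least $\eps d\ell$, and for a uniform
random $d$-element set $S'\subseteq[m]$
$$
    \E\sum_{i\in S}\dim\big(y_i^S\mid X_{\bar S'}\big)\le3e\,p^t g_S .
$$
\end{lemma}

\begin{proof}
Let $i\in S$. By a) each vector in a fixed basis of $s$ is the sum of a vector
from $X_i$ and a vector from $Z_S$. Let $x_i$ be the span of these $\ell$
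vectors from $X_i$. If a nontrivial combination of them were in $X_{\bar S}$,
then $Z_S+X_{\bar S}$ would contain a nonzero vector of $s$, contradicting b).
Hence $\dim x_i=\ell$ and $x_i\cap X_{\bar S}=0$. All spaces $x_i$ lie in
$s+Z_S$, whose dimension is at most $a\ell$.

Choose a subspace $U\subseteq s+Z_S$ maximizing
$\sum_{i\in S}\dim(x_i\cap U)-t\dim U$, and put $y_i=y_i^S=x_i\cap U$.
Comparing $U$ with $s+Z_S$ gives
\begin{equation}\label{eq:gS}
    g_S\ge\eps d\ell+t\dim U .
\end{equation}
Comparing $U$ with a subspace $U'\subseteq U$ gives
\begin{equation}\label{eq:dense}
    \sum_{i\in S}\dim(y_i\mid U')\ge t\dim(U\mid U').
\end{equation}

Give the elements of $S$ independent exponential clocks of rate $1$. Let
$U_\tau$ be the sum of those $y_i$ whose clock has rung by time $\tau$, and
put
$$
   f(\tau)=\E\dim(U\mid U_\tau),\qquad
   g(\tau)=\E\sum_{i\in S}\dim(y_i\mid U_\tau).
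$$
When clock $i$ rings, the dimension of $U_\tau$ grows by
$\dim(y_i\mid U_\tau)$, so $f'=-g$. By (\ref{eq:dense}) we have $g\ge tf$, and
with (\ref{eq:gS}) this gives $f(\tau)\le e^{-t\tau}g_S/t$. The function $g$
is nonincreasing, so for $\tau\ge1/t$
$$
   g(\tau)\le t\int_{\tau-1/t}^\tau g\le t\,f(\tau-1/t)\le e^{1-t\tau}g_S .
$$
For $\tau<1/t$ the resulting bound holds because $g(0)=g_S$.

Take $\tau=\ln(1/p)$, and let $R$ contain each element of $[m]$ independently
with probability $p$. Then $\sum_{i\in S\setminus R}y_i$ is distributed as
$U_\tau$ and lies in $X_{\bar R}$. So
$\Phi(R)=\sum_{i\in S}\dim(y_i\mid X_{\bar R})$ has expectation at most
$e\,p^tg_S$. The function $\Phi$ is nonnegative and nondecreasing in $R$. By
the central limit theorem $\Pr(|R|\ge d)\ge1/3$ for large $n$. Therefore
$\E\,\Phi(S')\le3\,\E\,\Phi(R)$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:linear})]
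Let $N=\lceil p^{-t}/(3e)\rceil$, and choose independent uniform $d$-element
sets $S_1,\dots,S_N$. Put $y_i^S=0$ for $i\notin S$. For every $i\in[m]$,
$$
  \dim X_i\ge\sum_{j=1}^N\dim\Big(y_i^{S_j}\Bigm|\sum_{l<j}y_i^{S_l}\Big)
  \ge\sum_{j=1}^N\Big(\dim y_i^{S_j}
     -\sum_{l<j}\dim\big(y_i^{S_l}\mid X_{\bar S_j}\big)\Big).
$$
In the second step we estimated the $j$-th term modulo $X_{\bar S_j}$, which
meets $y_i^{S_j}$ trivially. Sum over $i$ and take expectations. By Lemma
\ref{lem:subspaces},
$$
   m\alpha\ell\ge\Big(N-\binom N2\,3e\,p^t\Big)\,\E\,g_{S_1}
   \ge\frac N2\,\eps d\ell .
$$
Thus $p^{-t}\le6e\alpha/(\eps p)$. We may assume $\alpha\le n$. As $p\to1/e$,
we get $t\le(1+o(1))\ln n$, that is,
$$
    \alpha+1=\frac{(1-\eps)d}t\ge(1-\eps-o(1))\,\frac n{e\ln n}.
$$
Since $\eps$ was arbitrary, the first statement follows. The second one
follows from Theorem \ref{thm:upper} as in the proof of Corollary
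\ref{cor:exponent}.
\end{proof}

\section{Sharing a single bit}\label{sec:bit}

When the center's share has few possible values, a random sample of the leaves
shows how the leaves as a whole decode each of them. This is the standard
uniform convergence argument for a finite class. We use it to store many
independent bits in one vector of keys.

\begin{proof}[Proof (Theorem \ref{thm:bit}(ii))]
Suppose that $\beta\le cn/\log^3n$, where $c>0$ is a small constant. For each
$S$ and $i\in S$, extend the decoding function given by a) arbitrarily to all
pairs of values of $Z_S$ and $X_i$. Let $x$ be a value of $X=X_{[m]}$, let
$\zeta$ be a value of $Z_S$, and let $T\subseteq S$. Denote by
$\varphi_S(x,\zeta,T)$ the fraction of the indices $i\in T$ for which
$(\zeta,x_i)$ decodes to $1$.

Put $M=\lceil2\log_2n\rceil+2$, $N=2^M$ and $k=\lfloor d/M\rfloor$. Choose
uniformly at random pairwise disjoint subsets $Y_t^0,Y_t^1$ ($t\in[M]$) and
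$Q$ of $[m]$, with $|Y_t^0|=|Y_t^1|=k$ and $|Q|=d-Mk$. For $J\in\{0,1\}^M$ let
$S_J=Q\cup\bigcup_tY_t^{J_t}$. Call $x$ {\em good} if
$$
  \big|\varphi_{S_J}(x,\zeta,Y_t^{J_t})-\varphi_{S_J}(x,\zeta,S_J)\big|
  \le\frac1{5M}\quad\mbox{for all }J,\ t,\ \zeta .
$$
Given $S_J$, the set $Y_t^{J_t}$ is a uniform $k$-element subset of it. By
Hoeffding's inequality \cite{Hoeffding}, the mean of $k$ numbers sampled
without replacement from a population in $[0,1]$ differs from the population
mean by more than $\delta$ with probability at most $2e^{-2k\delta^2}$. So a
fixed $x$ fails to be good with probability at most
$$
   MN\,2^{\beta+1}e^{-2k/(25M^2)}\le\frac1{100N},
$$
provided $c$ is small and $n$ is large. Fix the sets so that the random vector
$X$ is good with probability at least $1-1/(100N)$.

List the sets $S_J$ as $S_1,\dots,S_N$, in the lexicographic order of $J$. Let
$x^0$ be distributed as $X$. In step $j=1,\dots,N$, draw $(\zeta_j,s_j,x^j)$
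from the conditional distribution of $(Z_{S_j},s,X)$, given that $X$ agrees
with $x^{j-1}$ outside $S_j$. Every $x^j$ is distributed as $X$, so with
probability at least $0.99$ all of $x^1,\dots,x^N$ are good. By b), $s_j$ is a
uniform bit independent of $\zeta_j$ and of the earlier steps. By a),
$\varphi_{S_j}(x^j,\zeta_j,S_j)=s_j$.

Let $S_j=S_J$. Group the later steps according to the first coordinate $t$ in
which their string differs from $J$. There are at most $M$ groups, and each is
an interval of steps. The keys in $Y_t^{J_t}$ do not change during the group
belonging to $t$. If all vectors are good, the value
$\varphi_{S_j}(\,\cdot\,,\zeta_j,S_j)$ therefore changes by at most $2/(5M)$
from the start of a group to its end. Consequently
$\varphi_{S_j}(x^N,\zeta_j,S_j)$ is within $2/5$ of $s_j$.

So $s_j$ can be computed from $x^N$ and $\zeta_j$ with error probability at
most $0.01$. By Fano's inequality $H(s_j\mid x^N,\zeta_j)\le1/2$ bit. The
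chain rule now gives
$$
  m\beta\ge H(x^N)\ge\sum_{j=1}^N
   I(x^N;s_j\mid\zeta_1,\dots,\zeta_j,s_1,\dots,s_{j-1})\ge\frac N2\ge2n^2,
$$
a contradiction.
\end{proof}

\section{Conclusion}

A star with isolated vertices has off-line complexity $1$, yet on-line it is
as hard as any graph up to a factor of $n^{o(1)}$. For linear schemes it is
asymptotically the hardest graph.

We conjecture that $o(G_n)=(1+o(1))\,n/(e\ln n)$. Theorem \ref{thm:main} falls
short of this by a factor of $n^{o(1)}$, and its exponent approaches $1$ very
slowly. The loss comes from the term $\kappa(p+k)-\kappa(k)$ in Lemma
\ref{lem:step}. To keep it small we let the block sizes grow doubly
exponentially, which leaves room for fewer than $\log\log n$ steps. The linear
proof avoids this term by intersecting subspaces, and we know no substitute
for this operation for general random variables. By Theorem \ref{thm:linear},
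a counterexample to the conjecture would have to be a nonlinear scheme.

It is also open whether the lower bound in Theorem \ref{thm:bit} can be raised
to $\Omega(n/\log n)$.

\end{document}
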